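\documentclass[pre,amsmath,onecolumn,10pt]{revtex4-1}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\edge}{{\rm edge}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Universality of the periodic Airy line ensemble and finite $N$ correction for edge fermions in a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ non-crossing Brownian loops of period $\beta$ in a confining potential, which describe the imaginary time dynamics of exactly $N$ trapped fermions at temperature $1/\beta$. For a class of traps containing all confining polynomials, we prove that the top $k$ loops converge in the edge regime to the periodic Airy line ensemble. The convergence holds in total variation, at the exact rate $N^{-1/3}$. We compute the leading correction for every event and show that it depends on the trap only through the level spacing at the Fermi energy. The main step is a bound valid for any trap and any temperature: the canonical and grand canonical laws of the top $k$ loops differ by at most $Ck/\sigma^2$, where $\sigma^2$ is the variance of the particle number and $C$ is an absolute constant. We also obtain an explicit density for the limiting lines, and discuss an application to the KPZ equation.
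\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background: from trapped fermions to the periodic Airy line ensemble}

Consider $N$ non-interacting fermions with single particle Hamiltonian $\hat H=-\frac12\partial_x^2+V(x)$, at temperature $1/\beta$. In imaginary time, their equilibrium state is a probability measure on $N$ non-crossing paths $x_1(\tau)>\dots>x_N(\tau)$ of period $\beta$, which we call loops. Each loop carries the Brownian weight multiplied by $\exp(-\int_0^\beta V(x_i(\tau))d\tau)$. For $V=\omega^2x^2/2$ these are the time-periodic Ornstein-Uhlenbeck (OU) processes of Le Doussal, Majumdar and Schehr \cite{LMS}.

The top loops fluctuate near the rightmost solution $x_\edge$ of $V(x_\edge)=\mu$, where $\mu$ is the chemical potential. The edge variables are
\be\label{scaling}
\xi_i(u)=\frac{x_i(\beta u/b)-x_\edge}{w},\qquad w=\big(2V'(x_\edge)\big)^{-1/3},\qquad b=\frac{\beta}{2w^2},
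\ee
so that the $\xi_i$ have period $b$. It was argued in \cite{LMS} that, for large $N$ at fixed $b$, their correlations are determinantal with the kernel
\be\label{kernel}
K_b(s,s',u)=\int_{-\infty}^{\infty}dv\,G_u(-v)\,\Ai(s+v)\Ai(s'+v),\qquad
G_u(\lambda)=\begin{cases} e^{u\lambda}/(1+e^{b\lambda}), & 0\le u<b,\\ -e^{u\lambda}/(1+e^{-b\lambda}), & -b<u<0,\end{cases}
\ee
where $u$ is the time difference. The limit of $\xi_1$ was named the periodic Airy$_2$ process ${\cal A}_2^b$, and was predicted to be the same for all smooth traps. Its one-point distribution $F_2^b(s)$ had appeared in \cite{Joh07,DLMS15,DLMS16}. The argument of \cite{LMS} has two steps, neither of which comes with an error estimate. First the canonical ensemble, which is not determinantal, is replaced by the grand canonical one. Then the potential is linearized at the edge.

Parts of this picture have since been proved. For the harmonic trap in the canonical ensemble, Liechty and Wang \cite{LW} showed that the rightmost fermion at one time has the limit law $F_2^b$, and they gave multi-time formulas at finite $N$. Betea and Bouttier \cite{BB} found the kernel \eqref{kernel} in the cylindric Plancherel process. General potentials were treated at zero temperature and at a single time by Deleporte and Lambert \cite{DL}.

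The closest work is that of Dimitrov, Sarieddine, Yang and Zhou \cite{DSYZ}. They constructed the {\it periodic Airy line ensemble}, a sequence of non-crossing continuous loops $\cL_1>\cL_2>\cdots$ with kernel \eqref{kernel} and top line $\cL_1={\cal A}_2^b$, as a weak limit of cylindric plane partitions. They also proved its Brownian Gibbs property and found its limits for $b\to0$ and $b\to\infty$. Convergence of the periodic OU processes to this ensemble is stated there as an expectation (Sec.~1.1 of \cite{DSYZ}).

Here we prove this convergence, for a general trap and in total variation, and we determine the first correction to the limit.

\subsection{Summary of the main results}\label{sec:summary}

We consider traps $V\in C^2(\mathbb R)$ such that, for some $p\ge1$ and $c_\pm>0$,
\be\label{assV}
V'(x)\sim\pm c_\pm|x|^{p-1},\qquad V''(x)={\cal O}(|x|^{p-2}),\qquad x\to\pm\infty .
\ee
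This includes every confining polynomial, with any number of wells. We fix $b>0$, so that \eqref{scaling} determines $x_\edge$, $w$ and $\beta$ as functions of $\mu$, for large $\mu$. For large $N$ we choose $\mu$ such that $\sum_j(1+e^{\beta(E_j-\mu)})^{-1}=N$, where the $E_j$ are the eigenvalues of $\hat H$. The semiclassical level spacing $\omega_N$ at the Fermi energy is defined by
\be\label{omegaN}
\frac1{\omega_N}=\frac1\pi\int_{V(x)<\mu}\frac{dx}{\sqrt{2(\mu-V(x))}} .
\ee
We write $\Omega_k$ for the set of $k$-tuples of continuous loops $\xi_1>\dots>\xi_k$ of period $b$. For a Borel set $A\subset\Omega_k$, we denote by $\mathbb P_N(A)$ the canonical probability that the top $k$ loops belong to $A$, and we set
\be\label{PA}
P_A(s)=\Prob\big((\cL_1+s,\dots,\cL_k+s)\in A\big).
\ee
The notation $X\asymp Y$ means that $X/Y$ stays between two positive constants. Our results are the following.

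\begin{itemize}

\item {\bf Result 1: universality and finite $N$ correction.} Assume \eqref{assV} and fix $b>0$, $k\ge1$ and $\delta>0$. Then $P_A$ is real analytic, $\beta\omega_N\asymp N^{-1/3}$, and
\be\label{main}
\mathbb P_N(A)=P_A(0)-\frac{\beta\omega_N}{2b^2}\,P_A''(0)+{\cal O}(N^{-2/3+\delta}),
\ee
uniformly over all Borel sets $A\subset\Omega_k$. In particular the total variation distance to the limit is
\be\label{mainTV}
\sup_A|\mathbb P_N(A)-P_A(0)|=c_k(b)\,\beta\omega_N+{\cal O}(N^{-2/3+\delta}),
\ee
where $0<c_k(b)<\infty$ does not depend on the trap. For comparison, the one-point law of the harmonic trap at zero temperature converges at the faster rate $N^{-2/3}$ \cite{JM}.

\item {\bf Result 2: equivalence of ensembles for the top lines.} Let $V$ be any continuous potential with $V(x)/\ln|x|\to+\infty$, and let $\beta>0$ and $1\le k\le N$ be arbitrary. Take the grand canonical ensemble with mean particle number $N$, and let $\sigma^2$ and $\kappa$ be the second and third cumulants of the particle number. Let $h_A(\nu)$ be the probability that the top $k$ loops exist and belong to $A$, when the fugacity is multiplied by $e^\nu$. Then
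\be\label{equiv}
|\mathbb P_N(A)-h_A(0)|\le\frac{Ck}{\sigma^2},\qquad
\Big|\mathbb P_N(A)-h_A(0)-\frac{\kappa\,h_A'(0)}{2\sigma^4}+\frac{h_A''(0)}{2\sigma^2}\Big|\le\frac{Ck^2}{\sigma^4},
\ee
where $C$ is an absolute constant.

\item {\bf Result 3: explicit law of the limiting lines.} Let $H_\lin=-\partial_s^2+s$. For a continuous loop $g$, let $\Theta_g(s,s')$ be the part of the Feynman-Kac propagator $e^{-bH_\lin}(s,s')$ that comes from paths exceeding $g$ at some time. Then
\be\label{cont}
\Prob\big(\cL_1(u)\le g(u)\ \text{for all }u\big)={\cal F}_b(g):=\Det\big[I-\Theta_g\,(I+e^{-bH_\lin})^{-1}\big].
\ee
The law of $(\cL_1,\dots,\cL_k)$ is the measure on $\Omega_k$
\be\label{density}
{\cal F}_b(\xi_k)\prod_{i=1}^k e^{-\int_0^b\xi_i(u)du}\,m(d\xi_i),
\ee
where $m$ is the free Brownian loop measure of Sec.~\ref{sec:single}. No normalizing constant is needed.

\item {\bf Result 4: Gumbel factorization.} For every continuous loop $g$, the variable $b\max_u({\cal A}_2^b(u)-g(u))$ has the law of $\ln Z_g+{\cal G}$. Here $Z_g>0$ is infinitely divisible and ${\cal G}$ is an independent standard Gumbel variable. The same holds when the maximum is taken over finitely many times. The case of one time shows that the narrow wedge solution of the stochastic heat equation, at a given point, is infinitely divisible.

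\end{itemize}

The form of the correction in \eqref{equiv} is the classical one of Lebowitz, Percus and Verlet \cite{LPV}. The saddle point in the fugacity that leads to it was used for fermions in \cite{LW,GMST}, and for fixed-order correlations of determinantal processes in \cite{BAT}. What is new in \eqref{equiv} is a remainder bound which is uniform over all events, traps and temperatures. It resembles the $k/n$ bounds of Diaconis and Freedman for independent variables conditioned on their sum \cite{DF}. Formula \eqref{cont} is a finite temperature analog of the continuum statistics of Corwin, Quastel and Remenik \cite{CQR}.

The plan is as follows. Section~\ref{sec:loops} expresses the law of the top lines through the partition function of loops below a barrier. Section~\ref{sec:equiv} continues this law to complex fugacity and proves Result 2. Section~\ref{sec:det} shows that barrier probabilities are stable under a change of potential. Results 3, 1 and 4 are proved in Secs.~\ref{sec:limit}, \ref{sec:univ} and \ref{sec:KPZ}, respectively. The appendices contain the path and resolvent estimates, the identification of the kernel, and the semiclassical counting of levels.

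\section{Non-crossing loops below a barrier}\label{sec:loops}

\subsection{Single loop}\label{sec:single}

In the variables \eqref{scaling} one has $\beta(\hat H-\mu)=bH$, with
\be\label{HW}
H=-\partial_s^2+W(s),\qquad W(s)=2w^2\big[V(x_\edge+ws)-\mu\big].
\ee
Any pair $(V,\beta)$ can be brought to the form $bH$ by an affine change of variable. In this section and the next, $b>0$ is arbitrary and $W$ is any {\it confining} potential, meaning that $W$ is continuous and $W(s)/\ln|s|\to+\infty$. Then $e^{-tH}$ is trace class for all $t>0$. We write $T=e^{-bH}$.

By the Feynman-Kac formula, $e^{-tH}(s,s')$ is the integral of $e^{-\int_0^tW(\xi(u))du}$ over Brownian bridges from $s$ to $s'$. The bridges have variance $2$ per unit time and total mass $(4\pi t)^{-1/2}e^{-(s-s')^2/4t}$. Setting $t=b$ and $s'=s$, and integrating over $s$, turns the bridge measure into the free loop measure $m$. The weight of one loop in the potential is
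\be
m_W(d\xi)=e^{-\int_0^bW(\xi(u))du}\,m(d\xi),
\ee
of total mass $\Tr\,T$. Both $m$ and $m_W$ are invariant under rotations of the time circle.

\subsection{$N$ loops}

The canonical ensemble is the restriction of $m_W^{\otimes N}$ to $\Omega_N$, normalized to unity. By a {\it barrier} $g$ we mean either a continuous loop, or a function on $[0,b)$ equal to $+\infty$ except at finitely many times. We call the latter a discrete barrier. Let $Z_n(g)$ be the $m_W^{\otimes n}$ weight of $\{g\ge\xi_1>\dots>\xi_n\}$, with $Z_0=1$, and define
\be
\Xi(z;g)=\sum_{n\ge0}z^nZ_n(g),\qquad \Xi(z)=\Xi(z;+\infty),\qquad F(z;g)=\frac{\Xi(z;g)}{\Xi(z)} .
\ee
For $z>0$, $F(z;g)$ is the probability that no loop exceeds $g$ in the grand canonical ensemble of fugacity $z$.

Let $g$ be a discrete barrier whose times are among $0=u_0<\dots<u_{r-1}$, and set $u_r=b$. According to Karlin and McGregor \cite{KM}, the weight of non-crossing paths of duration $t$ between two ordered configurations is $\det[e^{-tH}(s_i,s'_j)]$. Integrating over the configurations at the times $u_\ell$ gives
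\be\label{Tg}
\Xi(z;g)=\Det(I+zT_g),\qquad T_g=\prod_{\ell=0}^{r-1}Q_\ell\,e^{-(u_{\ell+1}-u_\ell)H},
\ee
where $Q_\ell$ is the projector on $(-\infty,g(u_\ell)]$. For continuous $g$, the partition function $\Xi(z;g)$ is the limit of those of the restrictions of $g$ to dyadic times, by dominated convergence.

In particular $\Xi(z)=\Det(I+zT)$, whose zeros are negative. The grand canonical particle number $\cN$ is therefore a sum of independent Bernoulli variables. The positions at one time are determinantal with kernel $zT(I+zT)^{-1}$ \cite{Joh07,DLMS16}.

We now sum over all loops below the $k$-th one. A loop $\xi\le g$ touches a given $g$ with zero measure, because only one vertical translate of a given shape can do so. Hence the probability that the top $k$ loops exist and lie in $A\subset\Omega_k$ is
\be\label{topk}
\mathbb P^{\rm G}_z(A)=z^k\int_A F(z;\xi_k)\prod_{i=1}^k m_W(d\xi_i).
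\ee
The $k$-th loop thus acts as a barrier for all the others.

\section{Gantmacher-Krein theorem and equivalence of ensembles}\label{sec:equiv}

\subsection{Continuation to complex fugacity}

A matrix is totally nonnegative (TN) if all its minors are nonnegative. Products of TN matrices are TN, by the Cauchy-Binet formula. We use the following theorem of Gantmacher and Krein (see \cite{GK}, and Chapter 5 of \cite{Pinkus}). The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of a square TN matrix are real and nonnegative. If its last row and last column are deleted, the new eigenvalues satisfy $\lambda_j\ge\lambda_j'\ge\lambda_{j+1}$.

To apply it to \eqref{Tg}, divide a large segment into small intervals, with the finite values $g(u_\ell)$ among the endpoints. Let $\Pi$ be the orthogonal projector on the span of the indicator functions of these intervals. We normalize the indicators and order them from left to right. In this basis, the matrix $B_\ell=\Pi e^{-(u_{\ell+1}-u_\ell)H}\Pi$ is TN, since its minors are integrals of Karlin-McGregor determinants over ordered configurations. The projector $Q_\ell$ is the TN matrix ${\rm diag}(1,\dots,1,0,\dots,0)$.

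Start from $B=\prod_\ell B_\ell$ and insert the projectors one at a time, until $B_g=\prod_\ell Q_\ell B_\ell$ is reached. At each step, a cyclic permutation of the factors, which preserves the spectrum, brings the new projector in front of a TN matrix $X$. The eigenvalues of $Q_\ell X$ are those of a leading principal submatrix of $X$, completed by zeros. By repeated use of the theorem, no ordered eigenvalue increases. We conclude that
\be\label{domination}
0\le\lambda_j(B_g)\le\lambda_j(B)\qquad\text{for all }j .
\ee

For $\lambda\ge0$, the modulus $|1+e^{i\theta}\lambda|$ does not increase with $|\theta|\in[0,\pi]$. Moreover, for $z=x+iy$ with $x>0$, the ratio
\be
\frac{|1+z\lambda|}{1+x\lambda}=\Big[1+\Big(\frac{y\lambda}{1+x\lambda}\Big)^2\Big]^{1/2}
\ee
is nondecreasing in $\lambda$. Together with \eqref{domination}, this gives
\be
\frac{|\det(I+zB_g)|}{|\det(I+zB)|}\le\frac{\det(I+xB_g)}{\det(I+xB)} .
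\ee
As the segment grows and the mesh shrinks, $\Pi\to I$ strongly, so that $B\to T$ and $B_g\to T_g$ in trace norm. Passing to this limit, and then to continuous barriers, we obtain for every barrier
\be\label{key}
|F(z;g)|\le F({\rm Re}\,z;g)\quad({\rm Re}\,z>0),\qquad\quad |\Xi(e^{i\theta};g)|\le|\Xi(e^{i};g)|\quad(1\le|\theta|\le\pi).
\ee

Now insert the first inequality in \eqref{topk}. The function $h_A(\nu)=\mathbb P^{\rm G}_{e^\nu}(A)$ is the ratio of an entire function to $\Xi(e^\nu)$, so it is analytic for $|{\rm Im}\,\nu|<\pi/2$. In this strip, with $z=e^\nu$,
\be\label{strip}
|h_A(\nu)|\le\Big(\frac{|z|}{{\rm Re}\,z}\Big)^k\,\mathbb P^{\rm G}_{{\rm Re}\,z}(A)\le\big(\cos{\rm Im}\,\nu\big)^{-k}.
\ee
This bound involves neither the event nor the trap nor the temperature.

\subsection{Saddle point with a uniform remainder}

Adding a constant to $W$ only rescales $z$, so we may assume that $\langle\cN\rangle=N$ at $z=1$. All constants in this subsection are absolute. One has $-\ln\cos y\le y^2$ for $|y|\le5/4$. Cauchy's formula on circles of radius $1/(4\sqrt k)$, together with \eqref{strip}, then gives
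\be\label{cauchy}
|h_A^{(j)}(i\theta)|\le Ck^{j/2}e^{2k\theta^2},\qquad |\theta|\le1,\quad 0\le j\le4 .
\ee
Let $\bar n_j$ be the mean occupation numbers. Then $\sigma^2=\sum_j\bar n_j(1-\bar n_j)$ and $\kappa=\sum_j\bar n_j(1-\bar n_j)(1-2\bar n_j)$, so $|\kappa|\le\sigma^2$. If $k/\sigma^2$ exceeds a fixed positive constant, \eqref{equiv} follows at once from \eqref{cauchy}. We may therefore assume that $k\le\sigma^2/10$ and that $\sigma$ is large.

The canonical ensemble is the grand canonical one conditioned on $\cN=N$. Hence
\be\label{fourier}
\mathbb P_N(A)=\frac{\int_{-\pi}^\pi\chi_A(\theta)d\theta}{\int_{-\pi}^\pi\chi(\theta)d\theta},\qquad
\chi(\theta)=\big\langle e^{i\theta(\cN-N)}\big\rangle,\qquad \chi_A(\theta)=\big\langle{\bf 1}_A\,e^{i\theta(\cN-N)}\big\rangle ,
\ee
and $\chi_A(\theta)=\chi(\theta)h_A(i\theta)$ for $|\theta|\le1$. The Bernoulli structure gives
\be
|\chi(\theta)|^2=\prod_j\big[1-2\bar n_j(1-\bar n_j)(1-\cos\theta)\big]\le e^{-2\sigma^2(1-\cos\theta)} .
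\ee
Thus $|\chi(\theta)|\le e^{-0.45\sigma^2\min(\theta^2,1)}$ on $[-\pi,\pi]$. For $1\le|\theta|\le\pi$ we use both parts of \eqref{key} and find
\be\label{far}
|\chi_A(\theta)|\le\frac1{\Xi(1)}\int_A|\Xi(e^i;\xi_k)|\prod_{l=1}^k m_W(d\xi_l)\le|\chi(1)|\,(\cos1)^{-k}\le e^{-\sigma^2/4}.
\ee

It remains to treat $|\theta|\le1$. The second derivative of $\ln(1-\bar n+\bar ne^\nu)$ is bounded by $C\bar n(1-\bar n)$ on the disc $|\nu|\le5/4$. Since ${\rm Re}\ln\chi$ is even and ${\rm Im}\ln\chi$ is odd, it follows that
\be
{\rm Re}\ln\chi=-\tfrac12\sigma^2\theta^2+{\cal O}(\sigma^2\theta^4),\qquad {\rm Im}\ln\chi=-\tfrac16\kappa\theta^3+{\cal O}(\sigma^2|\theta|^5).
\ee
Combining this with the Gaussian bound on $|\chi|$, we get
\be
{\rm Re}\,\chi=e^{-\sigma^2\theta^2/2}+{\cal O}\big(\sigma^{-2}e^{-\sigma^2\theta^2/4}\big),\qquad
{\rm Im}\,\chi=-\tfrac16\kappa\theta^3e^{-\sigma^2\theta^2/2}+{\cal O}\big(\sigma^{-3}e^{-\sigma^2\theta^2/4}\big).
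\ee
The denominator in \eqref{fourier} is therefore $\sqrt{2\pi}\,\sigma^{-1}(1+{\cal O}(\sigma^{-2}))$. Define $M_j=\int_{-1}^1(i\theta)^j\chi\,d\theta/\int_{-\pi}^\pi\chi\,d\theta$. Even moments involve only ${\rm Re}\,\chi$ and odd ones only ${\rm Im}\,\chi$, so
\be
M_0=1+{\cal O}(\sigma^{-4}),\qquad M_1=\frac{\kappa}{2\sigma^4}+{\cal O}(\sigma^{-4}),\qquad M_2=-\frac1{\sigma^2}+{\cal O}(\sigma^{-4}),\qquad M_3={\cal O}(\sigma^{-4}).
\ee
Finally we expand $h_A(i\theta)$ to third order. By \eqref{cauchy} and $k\le\sigma^2/10$, the remainder multiplied by $|\chi|$ is at most $Ck^2\theta^4e^{-\sigma^2\theta^2/4}$. With \eqref{far}, this gives
\be
\mathbb P_N(A)=\sum_{j=0}^3\frac{M_j}{j!}\,h_A^{(j)}(0)+{\cal O}(k^2\sigma^{-4}).
\ee
Both inequalities in \eqref{equiv} now follow from \eqref{cauchy}. This proves Result 2.

\section{Barrier probability as a Fredholm determinant}\label{sec:det}

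Near the edge, the potential \eqref{HW} is close to $W_\lin(s)=s$, which is not confining. We need a formula for $F(1;g)$ that remains meaningful in this limit.

Fix $0<a\le1$, $\Lambda\ge2$ and $q\ge2$. Let $\cW$ be the convex set of continuous potentials such that
\be\label{class}
W(s)\ge W_*(s):=a\,s_+-\Lambda(1+s_-),\qquad |W(s)|\le\Lambda(1+|s|)^q,
\ee
where $s_\pm=\max(\pm s,0)$. It contains $W_\lin$. For $W\in\cW$, the operator $H$ is essentially self-adjoint on $C_c^\infty(\mathbb R)$ by the Faris-Lavine criterion (\cite{RS}, Theorem X.38). From now on, $C$ and $c$ denote positive constants that may depend on $b,a,\Lambda,q,k,\delta$. We measure the distance between potentials by
\be
d(W,W')=\sup_s|W(s)-W'(s)|\,e^{-2\phi(s)},\qquad \phi(s)=\eta\,(1+s^2)^{1/4},
\ee
where $\eta>0$ is a small constant chosen in Appendix~\ref{app:res}. In this section and in Appendices~\ref{app:path} and \ref{app:res}, primed potentials and operators refer to a second element $W'$ of $\cW$.

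Let $\Theta_g(s,s')$ be the Feynman-Kac weight, in the potential $W$, of the paths of duration $b$ from $s$ to $s'$ that exceed $g$ at some time. Let $f(\lambda)=1/(1+e^{-b\lambda})$. For $W,W'\in\cW$, $M\ge1$ and any barrier $g\ge-M$, we show in Appendices~\ref{app:path} and \ref{app:res} that
\be\label{theta}
\|e^\phi\Theta_ge^\phi\|_1\le Ce^{CM},\qquad \|e^\phi(\Theta_g-\Theta'_g)e^\phi\|_1\le Ce^{CM}d(W,W'),
\ee
\be\label{fermi}
\|e^{-\phi}\big(f(H)-f(H')\big)e^{-\phi}\|\le b\,d(W,W').
\ee
Here $\|\cdot\|_1$ is the trace norm and $\|\cdot\|$ is the operator norm. For every $W\in\cW$ we can therefore define
\be\label{FW}
F_W(g)=\Det\big[I-\Theta_gf(H)\big]=\Det\big[I-(e^\phi\Theta_ge^\phi)(e^{-\phi}f(H)e^{-\phi})\big].
\ee

Suppose that $W$ is confining and $g$ is discrete. Then $\Theta_g=T-T_g$ and $f(H)=(I+T)^{-1}$, so \eqref{Tg} gives $F_W(g)=F(1;g)$. This identity extends to continuous $g$, because $\Theta_g$ is the trace norm limit of its dyadic approximations (Appendix~\ref{app:path}). For $W=W_\lin$, the determinant \eqref{FW} is the one called ${\cal F}_b(g)$ in \eqref{cont}.

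We now use the inequality $|\Det(I+X)-\Det(I+Y)|\le\|X-Y\|_1\exp(1+\|X\|_1+\|Y\|_1)$ (\cite{Simon}, Theorem 3.4). It yields the stability estimate
\be\label{stab}
|F_W(g)-F_{W'}(g)|\le\exp\big(Ce^{CM}\big)\,d(W,W'),\qquad g\ge-M .
\ee
The dependence on $M$ is poor. It will be compensated by the fast decay of the weight $e^{-2\phi}$.

\section{Explicit law of the periodic Airy line ensemble}\label{sec:limit}

Consider the harmonic potentials $W_n(s)=s+s^2/n$. They are confining, they belong to $\cW$, and $d(W_n,W_\lin)\to0$. By \eqref{stab}, $F_{W_n}(g)\to{\cal F}_b(g)$ for every barrier, so $0\le{\cal F}_b\le1$. The density of the top $k$ loops, given by \eqref{topk} at $z=1$, thus converges pointwise to the density in \eqref{density}. Let $\mathbb P^b$ denote the measure \eqref{density}. By Fatou's lemma its mass is at most one. We must show that no mass is lost.

Let $P$ be the projector on $[-M,\infty)$, with $M\ge1$, and let $\cN_M$ be the number of loops in this interval at time $0$. The one-time kernel is $I-f(H_n)$, where $H_n=-\partial_s^2+W_n$. Therefore
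\be
\Prob(\cN_M<k)\le2^k\big\langle2^{-\cN_M}\big\rangle=2^k\,\Det\big[I-\tfrac12P(I-f(H_n))P\big]\le2^k\exp\big[-\tfrac12\Tr\,P(I-f(H_n))P\big].
\ee
By \eqref{fermi}, $f(H_n)\to f(H_\lin)$ weakly. Since $H_\lin\Ai(\cdot+v)=-v\,\Ai(\cdot+v)$, the kernel of $I-f(H_\lin)$ is $K_b(s,s',0)$. Fatou's lemma then gives
\be
\liminf_{n\to\infty}\Tr\,P(I-f(H_n))P\ge\int_{-M}^\infty K_b(s,s,0)\,ds\ge\frac12\int_{-M}^\infty ds\int_0^\infty dv\,\Ai(s+v)^2\ge cM^{3/2}.
\ee
The last step uses the growth $\sqrt{|s|}/\pi$ of the Airy density as $s\to-\infty$.

On the set $\{\xi_k(0)\ge-M\}$, all the densities are bounded by $\prod_ie^{-\int W_*(\xi_i)}$, which is integrable there by \eqref{loopbound}. Dominated convergence gives
\be\label{onetail}
\mathbb P^b\big(\xi_k(0)\ge-M\big)\ge1-2^ke^{-cM^{3/2}} .
\ee
Hence $\mathbb P^b$ is a probability measure. By Scheff\'e's lemma, the top $k$ loops in the potential $W_n$ converge to it in total variation. The measures \eqref{density} are therefore consistent in $k$, and define an infinite sequence of non-crossing loops. For $k=1$, this convergence also gives \eqref{cont}, for both kinds of barrier.

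Appendix~\ref{app:kernel} shows that this sequence of loops is determinantal with kernel \eqref{kernel}. The kernel characterizes the periodic Airy line ensemble among ordered line ensembles (Sec.~1.2 of \cite{DSYZ}). This proves Result 3.

We record a tail bound for later use. If $\xi_k$ goes below $-2M$, then either $\xi_k(0)<-M$, or $\xi_k(0)\ge-M$ and $\xi_k$ has diameter at least $M$. Equations \eqref{onetail} and \eqref{loopbound} bound these two cases. After renaming $M$, we obtain
\be\label{tail}
\mathbb P^b\big(\min_u\xi_k(u)<-M\big)\le Ce^{-cM^{3/2}} .
\ee

\section{Universality and finite $N$ correction}\label{sec:univ}

In this section $W\in\cW$ is confining and satisfies
\be\label{close}
|W(s)-s|\le\eps\,(1+|s|)^q
\ee
for a small $\eps>0$. We may assume that $0<\delta<1$.

\subsection{Grand canonical ensemble}

We show that, at fugacity $z=1$,
\be\label{GC}
\sup_A|\mathbb P_1^{\rm G}(A)-\mathbb P^b(A)|\le C\eps^{1-\delta}.
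\ee
The idea is to linearize the potential first on a large window, and then outside it. Let $L=\eps^{-\delta'}$ with $\delta'=\delta/(q+3/2)$. Take a continuous function $0\le\vartheta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and set
\be
\tilde W(s)=W(s)+\vartheta(s/L)\,\big(s-W(s)\big).
\ee
This potential is confining, belongs to $\cW$, and equals $s$ on $[-L,L]$.

\medskip
{\it (i) From $W$ to $\tilde W$.} Interpolate linearly, $W_t=W+t(\tilde W-W)$. The $t$-derivative of the probability of any event $A$ is minus the covariance of ${\bf 1}_A$ with $Y=\sum_i\int_0^b(\tilde W-W)(\xi_i(u))du$. Differentiation is allowed because $|Y|$ is bounded by a multiple of $\cN$, which has all exponential moments. The covariance is at most $\langle|Y|\rangle$ in modulus. By \eqref{rho}, the mean density of loops at any time is at most $C(1+|s|)^{1/2}$. Therefore
\be
\langle|Y|\rangle\le C\int_{-2L}^{2L}\eps\,(1+|s|)^{q+1/2}ds\le C\eps L^{q+3/2}=C\eps^{1-\delta}.
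\ee
This bounds the total variation distance between the two ensembles.

\medskip
{\it (ii) From $\tilde W$ to $W_\lin$.} These potentials agree on $[-L,L]$, so $d(\tilde W,W_\lin)\le Ce^{-\eta\sqrt L}$. Let $\Omega_{k,M}$ be the part of $\Omega_k$ where $\min\xi_k\ge-M$. On it we compare the densities \eqref{topk} and \eqref{density}, using \eqref{stab} for the determinants and \eqref{pathdiff} for the weights of the loops. After integration with \eqref{loopbound}, their $L^1$ distance on $\Omega_{k,M}$ is at most
\be\label{L1}
\exp\big(Ce^{CM}\big)\,e^{-\eta\sqrt L}.
\ee
Choose $M=\delta''\ln(1/\eps)$, with $\delta''>0$ so small that $e^{CM}\le\eps^{-\delta'/4}$. Since $\sqrt L=\eps^{-\delta'/2}$, the quantity \eqref{L1} is ${\cal O}(\eps)$. By \eqref{tail}, the complement of $\Omega_{k,M}$ has $\mathbb P^b$-probability ${\cal O}(\eps)$. Both laws have total mass one, so this complement also has probability ${\cal O}(\eps)$ in the potential $\tilde W$. For $\tilde W$, it includes the case of fewer than $k$ loops. Adding steps (i) and (ii) proves \eqref{GC}.

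\subsection{Canonical ensemble}

A fugacity $e^\nu$ amounts to replacing $W$ by $W-\nu/b$. After a downward shift of all loops by $\nu/b$, this potential becomes $W(s+\nu/b)-\nu/b$. For $\nu$ in a bounded real interval, it satisfies \eqref{class} and \eqref{close} with $\Lambda$ and $\eps$ multiplied by constants. Applying \eqref{GC} to it, we get
\be\label{realnu}
|h_A(\nu)-P_A(\nu/b)|\le C\eps^{1-\delta},\qquad -1\le\nu\le1,
\ee
and likewise on any bounded interval. In particular, for the potentials $W_n$, the functions $h_A(\nu)$ converge to $P_A(\nu/b)$ for all real $\nu$. By Vitali's theorem, $P_A(\nu/b)$ extends analytically to $|{\rm Im}\,\nu|<\pi/2$ and obeys the bound \eqref{strip}.

The difference $\Delta(\nu)=h_A(\nu)-P_A(\nu/b)$ thus has derivatives up to order four bounded by $C$ on $[-1,1]$, uniformly in $A$. Central finite differences with step $t=\eps^{(1-\delta)/4}$, together with \eqref{realnu}, give
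\be
|\Delta'(0)|+|\Delta''(0)|\le C\big(\eps^{1-\delta}t^{-2}+t^2\big)\le C\eps^{(1-\delta)/2}.
\ee
Assume now that $\langle\cN\rangle=N$ at $z=1$, and insert these bounds in \eqref{equiv}. Using $2\sigma^{-2}\eps^{(1-\delta)/2}\le\sigma^{-4}+\eps^{1-\delta}$, we obtain, uniformly in $A$,
\be\label{general}
\mathbb P_N(A)=P_A(0)+\frac{\kappa}{2b\sigma^4}P_A'(0)-\frac1{2b^2\sigma^2}P_A''(0)+{\cal O}\big(\sigma^{-4}+\eps^{1-\delta}\big).
\ee
This formula holds for any confining potential satisfying \eqref{class} and \eqref{close}. It requires no differentiability of the trap.

For the traps \eqref{assV}, Appendix~\ref{app:scales} verifies \eqref{class} and \eqref{close}, with $a,\Lambda,q$ independent of $N$, and shows that
\be\label{scales}
\eps={\cal O}(N^{-2/3}),\qquad \beta\omega_N\asymp N^{-1/3},\qquad \sigma^2=\frac1{\beta\omega_N}+{\cal O}(\ln N),\qquad\kappa={\cal O}(\ln N).
\ee
Substituting in \eqref{general} gives \eqref{main}. Equation \eqref{mainTV} follows with
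\be
c_k(b)=\frac1{2b^2}\sup_A|P_A''(0)|,
\ee
which is finite by \eqref{strip}. It is also positive. Indeed, for $A=\{\xi_1(0)\le s\}$ one has $P_A''(0)=\partial_s^2F_2^b(s)$, and a distribution function cannot be affine. This proves Result 1.

\subsection{Example: the harmonic trap}

For $V=\omega^2x^2/2$ one has $\omega_N=\omega$. The levels $E_j=\omega(j+\frac12)$ with $0\le j<2N$ are symmetric about $\omega N$, so $\mu=\omega N$ up to an error exponentially small in $N^{2/3}$. To the same accuracy, $x_\edge=\sqrt{2N/\omega}$, $w=N^{-1/6}/\sqrt{2\omega}$ and $\beta\omega=bN^{-1/3}$. Equation \eqref{main} then gives, for the top path of $N$ periodic OU processes,
\be\label{OU}
\Prob\big(\xi_1(u_\ell)\le s_\ell,\ 1\le\ell\le r\big)=\Big[1-\frac{N^{-1/3}}{2b}\,\partial_s^2\Big]\Prob\big({\cal A}_2^b(u_\ell)\le s_\ell+s,\ 1\le\ell\le r\big)\Big|_{s=0}+{\cal O}(N^{-2/3+\delta}).
\ee
The error is uniform in the number $r$ of times, in the times $u_\ell$ and in the heights $s_\ell$. For $r=1$, the right hand side is $F_2^b-\frac1{2b}N^{-1/3}(F_2^b)''$ up to this error, which refines the crossover limit of \cite{LW}.

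The correction has a simple interpretation. One extra particle raises the edge by about $1/(b\sigma^2)$, and the grand canonical particle number fluctuates with variance $\sigma^2$. The determinantal limit therefore includes a random vertical shift of variance $1/(b^2\sigma^2)$. This shift is absent at fixed $N$, and the second term of \eqref{main} removes it.

\section{Application: maximum of the periodic Airy process and the KPZ equation}\label{sec:KPZ}

The domination \eqref{domination} has a second consequence. For $z>0$, Frullani's integral gives
\be
\frac{\det(I+zB_g)}{\det(I+zB)}=\exp\Big[-\int_0^\infty\frac{dt}t\,(1-e^{-zt})\sum_j\big(e^{-t/\lambda_j(B)}-e^{-t/\lambda_j(B_g)}\big)\Big],
\ee
where $e^{-t/0}=0$. The sum is nonnegative by \eqref{domination}. This is therefore the L\'evy-Khintchine form of the Laplace transform of an infinitely divisible law on $[0,\infty)$.

Such Laplace transforms are closed under pointwise limits, provided the limit tends to $1$ as $z\to0$. We take three limits in turn: vanishing mesh, dense barrier times (if $g$ is continuous), and $W=W_n$ with $n\to\infty$. The first two give $F(z;g)$, which is continuous at $z=0$. The third gives ${\cal F}_b(g-b^{-1}\ln z)$, which tends to $1$ as $z\to0$ because $\cL_1$ is bounded. If $g$ is finite somewhere, this function tends to $0$ as $z\to\infty$. Hence there is an infinitely divisible $Z_g>0$ such that
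\be\label{gumbel}
\Prob\Big(\max_u\big({\cal A}_2^b(u)-g(u)\big)\le s\Big)=\big\langle\exp(-e^{-bs}Z_g)\big\rangle=\Prob(\ln Z_g+{\cal G}\le bs),
\ee
where $\Prob({\cal G}\le y)=e^{-e^{-y}}$ and ${\cal G}$ is independent of $Z_g$.

For a single time, the variable $Z_g$ is known. Let ${\cal Z}$ solve the stochastic heat equation $\partial_t{\cal Z}=\partial_x^2{\cal Z}+\sqrt2\,{\cal Z}\,\zeta$, where $\zeta$ is a unit space-time white noise and ${\cal Z}(0,x)=\delta(x)$. Then $\ln{\cal Z}$ is the droplet solution of the KPZ equation. Its exact one-point law \cite{ACQ,SS,CLR,Dot} can be written as \cite{BG,DLMS15}
\be
\big\langle\exp\big(-e^{t/12-bs}{\cal Z}(t,0)\big)\big\rangle=F_2^b(s),\qquad t=b^3 .
\ee
Compare this with \eqref{gumbel} for the barrier equal to $0$ at $u=0$ and to $+\infty$ elsewhere. We find that $e^{t/12}{\cal Z}(t,0)$ has the law of $Z_g$. Thus ${\cal Z}(t,0)$ is infinitely divisible for every $t>0$, which completes the proof of Result 4.

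\section{Conclusion}

We have proved that the top lines of $N$ trapped fermions at finite temperature converge to the periodic Airy line ensemble, for all traps satisfying \eqref{assV}. This establishes the edge universality predicted in \cite{LMS} and the convergence of the OU processes expected in \cite{DSYZ}. The convergence holds in total variation, and its rate $N^{-1/3}$ is exact. The leading correction comes entirely from the constraint on the particle number, and it is universal.

Several questions remain open. The constants in Result 1 depend on $b$ and $k$, so it does not cover the regimes where $b\to0$, $b\to\infty$ or $k\to\infty$ together with $N$. Result 2 has no such restriction, and it reduces these regimes to the grand canonical ensemble whenever $k\ll\sigma^2$. We have not computed the next correction, where the curvature of the trap should enter. Finally, the Gumbel convolution that links ${\cal A}_2^b(0)$ to the KPZ equation persists for every barrier, but we do not know whether $Z_g$ has a KPZ interpretation beyond the one-point case.

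\begin{appendix}

\section{Feynman-Kac estimates}\label{app:path}

Consider a path of duration $t\le b$ from $s$ to $s'$, and let $D=\max\xi-\min\xi$ be its diameter. The function $W_*$ is $\Lambda$-Lipschitz, and $\phi$ is also Lipschitz. For $W,W'\in\cW$ we therefore have
\be\label{pathdiff}
e^{-\int W}\le e^{-\int W_*}\le e^{-tW_*(s)+t\Lambda D},\qquad
\big|e^{-\int W}-e^{-\int W'}\big|\le C\,d(W,W')\,e^{-tW_*(s)+2\phi(s)+CD}.
\ee
Moreover $D\le|s-s'|+2R$, where $R$ is the largest deviation of the bridge from its chord, and $\Prob(R>y)\le2e^{-y^2/t}$. For every fixed $K$, the integral of $e^{KD}$ over the unnormalized bridges is thus at most $C_Kt^{-1/2}e^{-|s-s'|}$.

\medskip
{\it Loops.} Let $J(\xi)=\exp[-bW_*(\xi(0))+2\phi(\xi(0))+KD]$, with $K$ fixed. Since $\phi(s)={\cal O}(1+\sqrt{|s|})$, integration over $\xi(0)$ and over the bridge gives, for $M\ge1$,
\be\label{loopbound}
\int_{\xi(0)\ge-M}J\,dm\le Ce^{CM},\qquad\int_{\xi(0)\ge-M,\ D\ge M}J\,dm\le Ce^{CM-cM^2}.
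\ee

\medskip
{\it Mean density.} For $0<t\le b$ one has $1-f(\lambda)\le e^{-t\lambda}$. For confining $W\in\cW$, the mean density at $z=1$ therefore satisfies $\rho(s)\le e^{-tH}(s,s)\le Ct^{-1/2}e^{-tW_*(s)}$. The choices $t=b/(1+|s|)$ and $t=b$ give
\be\label{rho}
\rho(s)\le C(1+|s|)^{1/2}\quad\text{for all }s,\qquad\rho(s)\le Ce^{-abs}\quad\text{for }s\ge0 .
\ee

\medskip
{\it Proof of \eqref{theta}.} As in \cite{CQR}, we cut the paths at half time and insert a weight. Let $S(s,s')$ be the Feynman-Kac kernel for duration $b/2$. Let $S_1$ and $S_2$ be its restrictions to paths that exceed the first and the second half of $g$, respectively. Then $\Theta_g=S_1S+(S-S_1)S_2$ as an identity of kernels. With $\alpha=b\Lambda/2$ and $\varrho(s)=e^{(\alpha+1)s_-}$, we write
\be\label{factor}
e^\phi\Theta_ge^\phi=(e^\phi S_1\varrho)(\varrho^{-1}Se^\phi)+\big(e^\phi(S-S_1)\varrho^{-1}\big)(\varrho S_2e^\phi).
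\ee
By \eqref{pathdiff}, a path starting at $s$ has weight at most $C\exp(-\frac12ab\,s_++\alpha s_-+\alpha D)$. The factors $e^\phi$ and $\varrho^{\pm1}$ can be moved from $s'$ to $s$ at the cost of a factor $e^{CD}$.

In the two factors of \eqref{factor} that contain $\varrho^{-1}$, this weight cancels the growth $e^{\alpha s_-}$ and leaves $e^{-s_-}$. In the other two, the path exceeds $g\ge-M$, which forces $s_-\le M+D$. We may then multiply its weight by $e^{(2\alpha+2)(M+D-s_-)}\ge1$, which again leaves $e^{-s_-}$. Hence each of the four kernels is bounded by
\be\label{HS}
C\exp\big(CM-c|s|-|s-s'|\big).
\ee
They are Hilbert-Schmidt, with norms at most $Ce^{CM}$, and the first part of \eqref{theta} follows.

By the second bound in \eqref{pathdiff}, the difference between each kernel for $W$ and for $W'$ obeys \eqref{HS} with an extra factor $d(W,W')$. This gives the second part of \eqref{theta}. Finally, when a continuous $g$ is approximated by its dyadic restrictions, the four kernels converge pointwise under the bound \eqref{HS}. The operator \eqref{factor} therefore converges in trace norm.

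\section{Weighted bound on the Fermi factor}\label{app:res}

We prove \eqref{fermi} by the method of Combes and Thomas \cite{CT}, with a weight adapted to the lower bound \eqref{class}. Let $\psi(s)=(1+s^2)^{-1/4}$, so that $\psi^2W\ge-C$, $|\partial_s\phi|\le\eta\psi$ and $|\partial_s^2\phi|\le C\eta$. For $v\in C_c^\infty$, integration by parts gives
\be
{\rm Re}\langle\psi^2v,Hv\rangle=\|\psi\,\partial_sv\|^2+\int\Big(\psi^2W-\tfrac12\partial_s^2(\psi^2)\Big)|v|^2ds .
\ee
Thus $\|\psi\,\partial_sv\|\le C(\|Hv\|+\|v\|)$. Next, $e^{-\phi}He^\phi-H=-2(\partial_s\phi)\partial_s-\partial_s^2\phi-(\partial_s\phi)^2$. For real $y$ one has $\|(H-iy)v\|^2=\|Hv\|^2+y^2\|v\|^2$. We can therefore fix $0<\eta\le1$ so small that, for all $W\in\cW$ and $|y|\ge\pi/b$,
\be
\|(e^{-\phi}He^\phi-H)v\|\le C\eta\,(\|Hv\|+\|v\|)\le\tfrac12\|(H-iy)v\| .
\ee
It follows that $\|e^{-\phi}(H-iy)e^\phi v\|\ge\frac12|y|\,\|v\|$. Equivalently, $\|e^{-\phi}v\|\le2|y|^{-1}\|e^{-\phi}(H-iy)v\|$ on $C_c^\infty$. Since $e^{-\phi}$ is bounded and $C_c^\infty$ is a core, this extends to the domain of $H$. With $R_y=(H-iy)^{-1}$ we obtain
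\be\label{CTbound}
\|e^{-\phi}R_ye^\phi\|\le\frac2{|y|},\qquad\|e^\phi R_ye^{-\phi}\|\le\frac2{|y|},
\ee
where the second bound is the adjoint of the first at $-y$.

By \eqref{CTbound}, $R'_y$ maps $e^{-\phi}L^2$ into itself. Since $W-W'$ grows at most polynomially, the resolvent identity $R'_y-R_y=R_y(W-W')R'_y$ holds on this space. Hence
\be
\|e^{-\phi}(R'_y-R_y)e^{-\phi}\|=\big\|(e^{-\phi}R_ye^\phi)\,e^{-2\phi}(W-W')\,(e^\phi R'_ye^{-\phi})\big\|\le\frac{4\,d(W,W')}{y^2}.
\ee
We now use the Matsubara expansion
\be
f(\lambda)=\frac12+\frac1b\sum_{n\in\mathbb Z}\frac1{\lambda-iy_n},\qquad y_n=\frac{(2n+1)\pi}b .
\ee
Its symmetric partial sums are uniformly bounded on the real line, so it converges strongly when applied to $H$. Since $\sum_ny_n^{-2}=b^2/4$, summing over $n$ gives \eqref{fermi}.

\section{Identification of the extended kernel}\label{app:kernel}

Take times $0\le u_1<\dots<u_r<b$ and measurable functions $0\le\psi_\ell\le1$ that vanish below $-M$. For confining $W$ and $z=1$,
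\be\label{genfun}
\Big\langle\prod_i\prod_{\ell=1}^r\big(1-\psi_\ell(\xi_i(u_\ell))\big)\Big\rangle=\Det\big[\delta_{\ell\ell'}I-\psi_\ell\,G_{u_\ell-u_{\ell'}}(H)\big]_{1\le\ell,\ell'\le r},
\ee
with $G_u$ as in \eqref{kernel}. This is the grand canonical formula of \cite{LMS}, and it can be checked as follows. Let ${\sf S}$ be the cyclic block operator with entries ${\sf S}_{\ell,\ell+1}=e^{-(u_{\ell+1}-u_\ell)H}$ and ${\sf S}_{r,1}=-e^{-(b-u_r+u_1)H}$. By the argument leading to \eqref{Tg}, the left hand side of \eqref{genfun} equals $\Det[I-(1-\psi){\sf S}]/\Det[I-{\sf S}]$. The blocks of $-{\sf S}(I-{\sf S})^{-1}$ are $G_{u_\ell-u_{\ell'}}(H)$, which gives the right hand side.

We now let $W=W_n$ and $n\to\infty$. As in Bornemann's treatment of projection kernels \cite{Bornemann}, we use strong resolvent convergence. Since $H_nv\to H_\lin v$ on the common core $C_c^\infty$, every bounded continuous function of $H_n$ converges strongly to the same function of $H_\lin$ (\cite{RS}, Theorems VIII.25 and VIII.20).

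Given $u\in(-b,b)$, choose $t>0$ so small that $\tilde G(\lambda)=e^{2t\lambda}G_u(\lambda)$ is bounded. With $P$ the projector on $[-M,\infty)$, write
\be
PG_u(H_n)P=(Pe^{-tH_n})\,\tilde G(H_n)\,(e^{-tH_n}P).
\ee
The outer factors converge in Hilbert-Schmidt norm, by \eqref{pathdiff}, and the middle factor converges strongly. The product therefore converges in trace norm. Its limit must equal the strong limit $PG_u(H_\lin)P$, whose kernel is $K_b(s,s',u)$ restricted to $s,s'\ge-M$. So the right hand side of \eqref{genfun} converges to the Fredholm determinant with kernel \eqref{kernel}.

On the left hand side, the product depends only on the top $k$ loops, unless $\xi_{k+1}(u_\ell)\ge-M$ for some $\ell$. By \eqref{rho} and Markov's inequality, this exception has probability at most $C_Mr/k$, uniformly in $n$, and hence also in the limit. The total variation convergence of Sec.~\ref{sec:limit}, followed by $k\to\infty$, shows that the left hand side converges to the same expectation for the limiting lines. These lines are therefore determinantal with kernel \eqref{kernel}.

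\section{Edge scales and counting of levels}\label{app:scales}

We prove \eqref{scales} under the assumption \eqref{assV}. Set $\gamma=\frac12+\frac1p$. For large $\mu$ one has $x_\edge\asymp\mu^{1/p}$ and $V'(x_\edge)\asymp\mu^{1-1/p}$. At fixed $b$, the definitions \eqref{scaling} then give
\be\label{eps0}
\eps_0:=\frac w{x_\edge}\asymp\mu^{-2\gamma/3},\qquad\beta\mu\asymp\mu^{2\gamma/3}.
\ee

\subsection{The rescaled potential}

We have $W(0)=0$ and $\partial_sW=V'(x_\edge+ws)/V'(x_\edge)$. Since $p\ge1$, for large $\mu$ this derivative is at least $1/2$ for $s\ge0$, and at most a constant for $s\le0$. This gives the lower bound in \eqref{class}.

For $|s|\le1/(2\eps_0)$, assumption \eqref{assV} gives $|\partial_s^2W|\le C\eps_0$, so $|W(s)-s|\le C\eps_0s^2$. For $|s|\ge1/(2\eps_0)$ it gives $|W(s)|\le C|s|(\eps_0|s|)^{p-1}$. With $q=\max(2,p)$, we get $|W(s)-s|\le C\eps_0(1+|s|)^q$ in both regions. This is \eqref{close} with $\eps=C\eps_0$, and it implies the upper bound in \eqref{class}.

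\subsection{The counting function}

Let ${\cal M}(E)$ be the number of levels below $E$. Set $Q=2(E-V)$ and $\Phi(E)=\frac1\pi\int\sqrt{Q_+}\,dx$, so that $\Phi'(\mu)=1/\omega_N$. We use the Pr\"ufer angle to show that
\be\label{weyl}
{\cal M}(E)=\Phi(E)+{\cal O}(\ln E).
\ee
For large $E$, the set $\{Q\ge0\}$ is an interval $[x_-,x_+]$. By Sturm's oscillation theory, ${\cal M}(E)$ equals, up to ${\cal O}(1)$, the number of zeros of any nonzero real solution of $y''+Qy=0$. Such a solution has at most one zero on each side of the interval.

Inside the interval, let $k_0=1/(x_+-x_-)$ and $K=\sqrt{Q+k_0^2}$, and define a continuous angle by $\tan\theta=Ky/y'$. Then
\be
\theta'=K-\frac{k_0^2}K\sin^2\theta+\frac{K'}K\sin\theta\cos\theta,\qquad\text{so}\qquad|\theta'-\sqrt Q|\le k_0+\tfrac12|(\ln K)'| .
\ee
The zeros of $y$ are the points where $\theta$ crosses a multiple of $\pi$, and all these crossings are upward. The potential is monotone on each side of a fixed compact set, and $K$ lies between two fixed powers of $E$. The total variation of $\ln K$ is therefore ${\cal O}(\ln E)$. Integration over $[x_-,x_+]$ gives \eqref{weyl}.

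Next we have
\be\label{Phi}
\Phi(E)\asymp E^\gamma,\qquad\Phi'(E)\asymp E^{\gamma-1},\qquad\Phi''(E)={\cal O}(E^{\gamma-2}).
\ee
Indeed, a fixed compact set contributes ${\cal O}(E^{1/2-j})$ to the $j$-th derivative, which is negligible. On each outer branch, let $X(v)=|x|$ be the inverse function of $v=V(x)$. By \eqref{assV}, $X'\asymp v^{1/p-1}$ and $X''={\cal O}(v^{1/p-2})$. The contribution of the branch to $\Phi'$ is proportional to
\be
\int_{v_0}^{E/2}\frac{X'(v)\,dv}{\sqrt{E-v}}+\int_0^{E/2}\frac{X'(E-v)\,dv}{\sqrt v}.
\ee
This is of order $E^{\gamma-1}$, and differentiating each term gives ${\cal O}(E^{\gamma-2})$.

\subsection{Cumulants of the particle number}

With $n(y)=1/(1+e^y)$, the first three cumulants of $\cN$ are, for $r=0,1,2$,
\be
(-1)^r\sum_jn^{(r)}\big(\beta(E_j-\mu)\big)=(-1)^{r+1}\int_{-\infty}^\infty n^{(r+1)}(y)\,{\cal M}(\mu+y/\beta)\,dy .
\ee
The derivatives of $n$ decay exponentially, so the region $|y|>\beta\mu/2$ is negligible. In the remaining region, \eqref{eps0}, \eqref{weyl} and \eqref{Phi} give
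\be
{\cal M}(\mu+y/\beta)=\Phi(\mu)+\frac{y}{\beta}\,\Phi'(\mu)+{\cal O}(\ln\mu+y^2).
\ee
Integrating term by term, we find
\be
\langle\cN\rangle=\Phi(\mu)+{\cal O}(\ln\mu),\qquad\sigma^2=\frac{\Phi'(\mu)}\beta+{\cal O}(\ln\mu),\qquad\kappa={\cal O}(\ln\mu).
\ee
The mean $\langle\cN\rangle$ is continuous in $\mu$ and diverges with it. The condition $\langle\cN\rangle=N$ therefore has a solution for all large $N$, and any solution satisfies $\mu^\gamma\asymp N$. By \eqref{eps0} and \eqref{Phi}, $\eps_0\asymp N^{-2/3}$ and $\beta\omega_N\asymp\beta\mu/\mu^\gamma\asymp N^{-1/3}$. This proves \eqref{scales}.

\end{appendix}

\end{document}
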